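\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ss}{\mathcal S}

\begin{document}
\title[A short proof of the sifted Hardy--Ramanujan inequality]{A short proof of the Hardy--Ramanujan inequality for sifted sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hardy--Ramanujan inequality gives a Poisson-type upper bound for the number of integers $n\le x$ with exactly $k$ prime factors. Fan recently extended it to sums of a nonnegative multiplicative function over a sifted set, with the prime factors taken from an arbitrary set and counted with or without multiplicity. His proof uses Pollack's mean value theorem for sifted sets and an estimate of Bombieri--Vinogradov type. We give a short proof of the full theorem whose only inputs are Brun's upper bound sieve and Mertens' estimates. Like Ford, we remove the largest prime factor. A single integral then bounds the whole generating polynomial, coefficient by coefficient. When distinct prime factors are counted, the argument also removes the restriction on $k$ in Fan's theorem.
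\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}
Write $\omega(n)$ and $\Omega(n)$ for the number of prime factors of $n\in\N$, counted without and with multiplicity. In 1917, Hardy and Ramanujan \cite{HR17} found the normal order of $\omega(n)$ by means of the inequality
\begin{equation}\label{eq:HR}
\#\{n\le x\colon\omega(n)=k\}\ll\frac{x(\log\log x+O(1))^{k-1}}{(k-1)!\log x}\qquad(x\ge2,\ k\ge1).
\end{equation}
Their inequality has since been extended in three directions that concern us here. First, Hal\'asz \cite{Hala72} counted only the prime factors lying in a prescribed set. Second, Tenenbaum \cite{Ten00} and Pollack \cite{Poll20a} introduced multiplicative weights. Third, Erd\H{o}s \cite{Erd35} and Timofeev \cite{Tim95} confined $n$ to the shifted primes, and Ford \cite{Ford21} to a general set obeying a sieve bound. A recent theorem of Fan \cite[Theorem 1.1]{Fan25} allows all three at once, and has applications to large deviations, multiplication tables and divisors of shifted primes. The purpose of this note is to give a short, elementary proof of that theorem.

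We keep the notation of \cite{Fan25}. The letters $p,q$ stand for elements of the set $\PP$ of primes, and $P^+(n)$ is the largest prime factor of $n$, with $P^+(1)=1$. Given $A_1>0$ and $A_2\colon\R_{>0}\to\R_{>0}$, the class $\mathscr M(A_1,A_2)$ consists of the multiplicative functions $f$ with
\[0\le f(n)\le\min\big\{A_1^{\Omega(n)},\,A_2(\epsilon)n^{\epsilon}\big\}\qquad(n\in\N,\ \epsilon>0).\]
For $E\subseteq\PP$ we write $E^c:=\PP\setminus E$ and
\[\omega(n,E):=\sum_{\substack{p^\ell\parallel n\\p\in E}}1,\qquad
\Omega(n,E):=\sum_{\substack{p^\ell\parallel n\\p\in E}}\ell,\qquad
M_f(x,E):=\sum_{\substack{p\le x\\p\in E}}\frac{f(p)}p,\]
omitting $E$ when $E=\PP$. Finally, let $x\ge2$ and $v\in\Z_{\ge0}$, and suppose that for each prime $p$ we are given a set $\Ee_p\subseteq(\Z/p\Z)^\times$ of $\nu(p)\le v$ residue classes. Throughout, we put
\[\Ss:=\{n\in\N\colon n\le x\text{ and }n\bmod p\notin\Ee_p\text{ for all }p\},\qquad M_\nu(x):=\sum_{p\le x}\frac{\nu(p)}p.\]
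Fan's theorem reads as follows.

\begin{thm}\label{thm:HRS}
Let $f\in\mathscr M(A_1,A_2)$, $g\in\{\omega,\Omega\}$, $p_0\in\PP$ and $E\subseteq\PP\cap[p_0,\infty)$. Let $\beta>0$, and assume that $\beta<p_0$ if $g=\Omega$. For $0\le k\le\beta M_f(x,E)$ we have
\begin{equation}\label{eq:HRS1}
\sum_{\substack{n\in\Ss\\g(n,E)=k}}f(n)\ll\frac{x}{\log x}\cdot\frac{M_f(x,E)^k}{k!}\,e^{M_f(x,E^c)-M_\nu(x)}.
\end{equation}
If $E=\PP$, then for $1\le k\le\beta M_f(x)$ we also have
\begin{equation}\label{eq:HRS2}
\sum_{\substack{n\in\Ss\\g(n)=k}}f(n)\ll\frac{x}{\log x}\cdot\frac{M_f(x)^{k-1}}{(k-1)!}\,e^{-M_\nu(x)}.
\end{equation}
The implied constants depend only on $A_1,A_2,v,\beta$ and, if $g=\Omega$, on $p_0$.
\end{thm}

Here $0^0=1$. In \cite{Fan25} the base of the power is $M_f(x,E)+O(1)$, so the statement there follows from the one above. If that term $O(1)$ is restored, our proof gives the same uniformity in $k$ for $g=\omega$ as in \eqref{eq:HR}. For $f=1$ and $E=\PP$, such uniformity is due to Ford \cite[Theorem 1]{Ford21}.

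\begin{thm}\label{thm:allk}
Let $f\in\mathscr M(A_1,A_2)$, $E\subseteq\PP$ and $g=\omega$. There is a constant $K$ such that \eqref{eq:HRS1} holds for all $k\ge0$, and \eqref{eq:HRS2} for all $k\ge1$, once the powers in them are replaced by $(M_f(x,E)+K)^k$ and $(M_f(x)+K)^{k-1}$, respectively. Both $K$ and the implied constants depend only on $A_1,A_2,v$.
\end{thm}

Both theorems are read off from one inequality between power series in $z$. We write $U\preceq V$ if every coefficient of $U$ is at most the corresponding coefficient of $V$.

\begin{prop}\label{prop:major}
Let $f\ge0$ be multiplicative with $f(p)\le A_1$ for all $p$. Let $E\subseteq\PP$, $g\in\{\omega,\Omega\}$ and $\delta\in(0,1)$, and define the polynomial
\[R(z):=1_{E\ne\PP}+z+\sum_{\substack{p^\ell\le x\\\ell\ge2}}\frac{f(p^\ell)}{p^{(1-\delta)\ell}}\,z^{g(p^\ell,E)}.\]
Then, with a constant $C=C(A_1,v,\delta)>0$,
\[\sum_{\substack{n\in\Ss\\n>1}}f(n)z^{g(n,E)}\preceq\frac{Cx}{\log x}\,e^{M_f(x,E^c)-M_\nu(x)}\cdot e^{M_f(x,E)z}\cdot R(z)e^{CR(z)}.\]
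\end{prop}

The only earlier proof of Theorem \ref{thm:HRS} known to us is that of \cite[Section 2]{Fan25}, which follows Timofeev. It makes repeated use of Pollack's sifted version \cite{Poll20b} of Shiu's theorem \cite{Shiu80}. After the integers with a large square or smooth divisor have been discarded, the others are split into two classes. The harder class is treated by sieving a bilinear sequence, and the remainder terms require an estimate of Bombieri--Vinogradov type that rests on the Siegel--Walfisz theorem.

We need none of these steps. Our inputs are Mertens' estimates
\begin{equation}\label{eq:Mertens}
\sum_{p\le t}\frac1p=\log\log2t+O(1),\qquad\sum_{p\le t}\frac{\log p}p\ll\log t\qquad(t\ge1)
\end{equation}
and the standard form of Brun's upper bound sieve \cite[Theorem 2.2]{HR74}.

\begin{thmx}\label{thmx:Brun}
Let $\kappa\in\N$ and $t\ge2$. If $\rho(p)\le\kappa$ residue classes modulo $p$ are removed from $\N\cap[1,t]$ for each prime $p\le\sqrt t$, then the number of integers that remain is
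\[\ll_\kappa t\prod_{p\le\sqrt t}\left(1-\frac{\rho(p)}p\right)\le t\exp\Bigg(-\sum_{p\le\sqrt t}\frac{\rho(p)}p\Bigg).\]
\end{thmx}

(If $\rho(p)=p$ for some $p$, nothing remains and the bound is trivial.)

The argument closest to ours is Ford's \cite[Section 3]{Ford21}, which concerns the unweighted count with $g=\omega$ and $E=\PP$. We take from it the plan of sieving only the largest prime factor of $n$, an idea that goes back to Erd\H{o}s \cite{Erd35}, and of treating the cofactor by Rankin's trick. In particular, Lemma \ref{lem:cofactor} below is a version of the lemma in that section. Two changes shorten the argument and give it the generality we need.

First, we remove the full power of the largest prime and work coefficientwise, so that all higher prime powers are collected in the one polynomial $R$. This treats $\omega$ and $\Omega$ together. It also avoids the separate estimate for integers with $P^+(n)^2\mid n$, and the distinction between small and large $k$, in \cite{Ford21}. Second, Ford's dyadic decomposition is replaced by a truncated Gamma integral. Writing negative powers of a logarithm as Gamma integrals is a familiar device, used for instance in the study of primitive sets \cite{Kuch24}. Here the truncation keeps Rankin's exponent in the admissible range.

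We prove Proposition \ref{prop:major} in Section \ref{S:major} and deduce the two theorems in Section \ref{S:coeff}.

\medskip
\section{A Poisson majorant: Proof of Proposition \ref{prop:major}}\label{S:major}
In this section, $C$ denotes a positive constant that may change from one occurrence to the next. It depends only on $A_1,v,\delta$, as do the implied constants. Every series below is the Taylor series of an entire function and has nonnegative coefficients. For such series, the relation $\preceq$ is preserved by sums, products, exponentiation and integration over a parameter, and $1+U\preceq e^U$.

Put $F(n):=f(n)z^{g(n,E)}$, which is multiplicative in $n$, and
\[M_F:=\sum_{p\le x}\frac{F(p)}p=M_f(x,E^c)+M_f(x,E)z.\]
All that we use about $R=R(z)$ is that
\begin{equation}\label{eq:R}
F(p)\preceq A_1R\quad\text{for every }p,\qquad\sum_{\substack{p^\ell\le x\\\ell\ge2}}\frac{F(p^\ell)}{p^{(1-\delta)\ell}}\preceq R.
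\end{equation}
We also set
\begin{equation}\label{eq:hL}
h(m):=\prod_{p\mid m}e^{v/p},\qquad L:=\exp\Bigg(\sum_{p\le x}\frac{v-\nu(p)}p\Bigg)\asymp(\log x)^ve^{-M_\nu(x)}.
\end{equation}
Note that $h(m)\ge1$ and $L\ge1$. Our first lemma handles the sum over the prime power to be removed.

\begin{lem}\label{lem:sieve}
Let $m\in\N$ with $t:=x/m\ge2$. Then
\[\sum_{\substack{q\in\PP,\ \ell\ge1\\mq^\ell\in\Ss}}F(q^\ell)\preceq CLh(m)\frac{t}{(\log t)^{v+1}}\,R.\]
\end{lem}
\begin{proof}
Suppose that $q>\sqrt t$ is prime and $mq\in\Ss$. Then $q\le t$. Modulo each prime $p\le\sqrt t$, the number $q$ avoids the class $0$ and, if $p\nmid m$, the $\nu(p)$ nonzero classes in $m^{-1}\Ee_p$. The number $\rho(p)$ of these classes satisfies
\[v+1\ge\rho(p)\ge(v+1)-(v-\nu(p))-v1_{p\mid m}.\]
By Theorem \ref{thmx:Brun} and \eqref{eq:Mertens}, there are $\ll Lh(m)t/(\log t)^{v+1}$ such primes $q$, and each contributes $\preceq A_1R$. By \eqref{eq:R}, the primes $q\le\sqrt t$ and the powers $q^\ell\le t$ with $\ell\ge2$ together contribute $\preceq(A_1\sqrt t+t^{1-\delta})R$. This is acceptable, since $Lh(m)\ge1$.
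\end{proof}

The second lemma handles the sum over the cofactor, which will lie in the set
\[\Dd:=\big\{m\in\N\colon x/m\ge\max\{2,P^+(m)\}\big\}.\]

\begin{lem}\label{lem:cofactor}
We have
\[\sum_{m\in\Dd}\frac{F(m)h(m)}{m(\log(x/m))^{v+1}}\preceq\frac{C}{(\log x)^{v+1}}\,e^{M_F+CR}.\]
\end{lem}
\begin{proof}
For $t\ge2$, the substitution $u=s\log t$ gives
\[\frac1{(\log t)^{v+1}}=\frac1c\int_0^{\delta\log2/\log t}s^vt^{-s}\,ds,\qquad\text{where }c:=\int_0^{\delta\log2}u^ve^{-u}\,du.\]
Take $t=x/m$ with $m\in\Dd$. Throughout the range of integration we have $s\le\delta$ and $P^+(m)\le t\le2^{1/s}$. The sum in the lemma is therefore
\begin{equation}\label{eq:integral}
\preceq\frac1c\int_0^\delta s^vx^{-s}\,T_s\,ds,\qquad\text{where }T_s:=\sum_{\substack{m\le x\\P^+(m)\le2^{1/s}}}\frac{F(m)h(m)}{m^{1-s}}.
\end{equation}
Majorizing $T_s$ by its Euler product and applying $1+U\preceq e^U$ to each factor, we obtain
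\[T_s\preceq\exp\Bigg(\sum_{\substack{p^\ell\le x,\ \ell\ge1\\p\le2^{1/s}}}\frac{F(p^\ell)e^{v/p}}{p^{(1-s)\ell}}\Bigg).\]
Since $s\le\delta$, the terms with $\ell\ge2$ have sum $\preceq e^vR$ by \eqref{eq:R}. In the terms with $\ell=1$ we have $v/p+s\log p\le v+1$, and hence $e^{v/p}p^s\le1+C(1/p+s\log p)$. By \eqref{eq:R} and \eqref{eq:Mertens}, these terms have sum
\[\preceq M_F+CR\sum_{p\le2^{1/s}}\left(\frac1{p^2}+\frac{s\log p}p\right)\preceq M_F+CR.\]
Thus $T_s\preceq e^{M_F+CR}$ uniformly for $0<s\le\delta$. The lemma now follows from \eqref{eq:integral}, because $\int_0^\infty s^vx^{-s}\,ds=v!/(\log x)^{v+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:major}]
Write each $n\in\Ss\setminus\{1\}$ as $n=mq^\ell$, where $q=P^+(n)$ and $q\nmid m$. Then $F(n)=F(m)F(q^\ell)$, and $m\in\Dd$ since $x/m\ge q$. Lemmas \ref{lem:sieve} and \ref{lem:cofactor} give
\[\sum_{\substack{n\in\Ss\\n>1}}F(n)\preceq CLxR\sum_{m\in\Dd}\frac{F(m)h(m)}{m(\log(x/m))^{v+1}}\preceq\frac{CLx}{(\log x)^{v+1}}\,Re^{M_F+CR}.\]
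By \eqref{eq:hL}, this is the required bound.
\end{proof}

\medskip
\section{Reading off the coefficients: Proofs of Theorems \ref{thm:HRS} and \ref{thm:allk}}\label{S:coeff}
The integer $n=1$ matters only when $k=0$. Its contribution is acceptable in both theorems, since
\[1\ll_v\frac{Lx}{(\log x)^{v+1}}\ll_v\frac{x}{\log x}e^{-M_\nu(x)}.\]
For the other $n$ we use Proposition \ref{prop:major}. With $C$ now the constant in that proposition, write
\[M:=M_f(x,E),\qquad H(z):=R(z)e^{CR(z)}=\sum_{j\ge0}b_jz^j,\]
so that $b_j\ge0$. It remains to bound the coefficient of $z^k$ in $H(z)e^{Mz}$.

\begin{proof}[Proof of Theorem \ref{thm:HRS}]
We first choose $\delta$ so that $R(\beta)\ll1$, using $f(p^\ell)\le A_2(\delta)p^{\delta\ell}$. If $g=\omega$, take $\delta=1/8$. Then
\begin{equation}\label{eq:Romega}
R(z)\preceq C_0(1_{E\ne\PP}+z),\qquad\text{where }C_0:=1+A_2(1/8)\sum_p\sum_{\ell\ge2}p^{-3\ell/4}<\infty.
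\end{equation}
If $g=\Omega$, take $\delta=\delta(\beta,p_0)\in(0,1/8]$ with $\beta<p_0^{1-2\delta}$. Put $r_p:=\beta p^{2\delta-1}$ for $p\in E$ and $r_p:=p^{2\delta-1}$ for $p\notin E$. Then $r_p\le\max\{\beta p_0^{2\delta-1},2^{-3/4}\}<1$ and $r_p\ll p^{-3/4}$, so
\[R(\beta)\le1+\beta+A_2(\delta)\sum_p\frac{r_p^2}{1-r_p}\ll1.\]
In both cases, it follows that $H(\beta)\ll1$.

For $0\le j\le k\le\beta M$ we have $k!/(k-j)!\le(\beta M)^j$, an inequality put to the same use in \cite[Section 2]{Fan25}. Hence the coefficient of $z^k$ in $H(z)e^{Mz}$ is
\[\sum_{j=0}^kb_j\frac{M^{k-j}}{(k-j)!}\le\frac{M^k}{k!}\sum_{j=0}^kb_j\beta^j\le H(\beta)\frac{M^k}{k!}\ll\frac{M^k}{k!},\]
which proves \eqref{eq:HRS1}. If $E=\PP$, then $R(0)=0$, and so $b_0=0$. The same computation, with $H(z)/z$ and $k-1$ in place of $H(z)$ and $k$, bounds the coefficient by $\beta^{-1}H(\beta)M^{k-1}/(k-1)!$. This proves \eqref{eq:HRS2}.
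\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:allk}]
Take $\delta=1/8$ and $K:=CC_0+1$. By \eqref{eq:Romega},
\[H(z)e^{Mz}\preceq C_0e^{CC_0}(1_{E\ne\PP}+z)e^{(M+CC_0)z}.\]
Since $1+z\preceq e^z$, the right-hand side is $\preceq C_0e^{CC_0}e^{(M+K)z}$. When $E=\PP$, it is also $\preceq C_0e^{CC_0}ze^{(M+K)z}$. Comparing the coefficients of $z^k$ gives both assertions.
\end{proof}

\begin{rmk}\label{rmk:moments}
One may also evaluate Proposition \ref{prop:major} at a point $z\in(0,\beta]$. As $H(z)\le H(\beta)\ll1$, this gives
\[\sum_{n\in\Ss}f(n)z^{g(n,E)}\ll\frac x{\log x}\,e^{(z-1)M_f(x,E)+M_f(x)-M_\nu(x)}\]
under the hypotheses of Theorem \ref{thm:HRS}. This is \cite[Lemma 3.1]{Fan25}, whose case $g=\Omega$ is obtained there by a separate convolution argument. At $z=1$ it is Pollack's theorem \cite[Theorem 1.1]{Poll20b} for the full interval $[1,x]$. Pollack's theorem also covers short intervals, which we do not treat.
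\end{rmk}

\begin{thebibliography}{99}

\bibitem{Erd35}
P. Erd\H{o}s, \emph{On the normal number of prime factors of $p-1$ and some related problems concerning Euler's $\varphi$-function}, Quart. J. Math. Oxford Ser. \textbf{6} (1935), 205--213.

\bibitem{Fan25}
K. (S.) Fan, \emph{The Hardy--Ramanujan inequality for sifted sets and its applications}, preprint (2025), arXiv:2508.06005.

\bibitem{Ford21}
K. Ford, \emph{A Hardy--Ramanujan-type inequality for shifted primes and sifted sets}, Lith. Math. J. \textbf{61} (2021), no. 3, 323--329; correction, ibid. \textbf{62} (2022), 133; arXiv:2101.03440.

\bibitem{Hala72}
G. Hal\'asz, \emph{Remarks to my paper ``On the distribution of additive and the mean values of multiplicative arithmetic functions''}, Acta Math. Acad. Sci. Hungar. \textbf{23} (1972), 425--432.

\bibitem{HR74}
H. Halberstam and H.-E. Richert, \emph{Sieve Methods}, London Math. Soc. Monographs, vol. 4, Academic Press, London--New York, 1974.

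\bibitem{HR17}
G. H. Hardy and S. Ramanujan, \emph{The normal number of prime factors of a number $n$}, Quart. J. Math. \textbf{48} (1917), 76--92.

\bibitem{Kuch24}
P. Kucheriaviy, \emph{Erd\H{o}s inequality for primitive sets}, preprint (2024), arXiv:2406.05896.

\bibitem{Poll20a}
P. Pollack, \emph{A generalization of the Hardy--Ramanujan inequality and applications}, J. Number Theory \textbf{210} (2020), 171--182.

\bibitem{Poll20b}
P. Pollack, \emph{Nonnegative multiplicative functions on sifted sets, and the square roots of $-1$ modulo shifted primes}, Glasg. Math. J. \textbf{62} (2020), 187--199.

\bibitem{Shiu80}
P. Shiu, \emph{A Brun--Titchmarsh theorem for multiplicative functions}, J. Reine Angew. Math. \textbf{313} (1980), 161--170.

\bibitem{Ten00}
G. Tenenbaum, \emph{A rate estimate in Billingsley's theorem for the size distribution of large prime factors}, Q. J. Math. \textbf{51} (2000), 385--403.

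\bibitem{Tim95}
N. M. Timofeev, \emph{The Hardy--Ramanujan and Hal\'asz inequalities for shifted primes}, Math. Notes \textbf{57} (1995), 522--535.

\end{thebibliography}
\end{document}
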